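\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amsmath,amssymb,enumerate,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\qedd}{\hfill$\Box$\par\medskip}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\qedd}
\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathbb{R}}

\title{The model surfaces of revolution that force\\ finite topological type\footnote{
Mathematics Subject Classification (2020)\,:\,53C20, 53C21, 53C22.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
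Let $\wt M$ be a non-compact model surface of revolution and let $n\ge2$. We prove that all
complete open $n$-manifolds with radial curvature bounded from below by that of $\wt M$ have
finite topological type if and only if some sector of $\wt M$ contains no complete geodesic.
Nothing is assumed about the cut loci or the total curvature of $\wt M$.\par
Every model of finite total curvature satisfies this condition, so the finiteness theorem of
Tanaka and Kondo extends to total curvature $2\pi$. For every model which violates the condition,
we construct a smooth $n$-manifold with infinitely many ends that obeys the curvature bound.
\end{abstract}

\section{Introduction}

Kondo and Tanaka (\cite{KT}, \cite{TK}) found conditions on a surface of revolution under which
every complete open manifold not less curved than the surface has {\it finite topological type},
that is, is homeomorphic to the interior of a compact manifold with boundary. In this article we
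determine all surfaces of revolution with this property.

A {\it non-compact model surface of revolution} $(\wt M,\tilde p)$, or briefly a {\it model}, is
the plane $\R^2$ with a metric $dt^2+f(t)^2d\theta^2$ in polar coordinates around the origin
$\tilde p$. Here $f$ is smooth and positive on $(0,\infty)$ and extends to a smooth odd function
with $f'(0)=1$. We write $G:=-f''/f$ for the Gauss curvature, $G_-:=\min\{G,0\}$, and
\[
\wt V(\delta):=\{(t,\theta)\,|\,t>0,\ 0<\theta<\delta\}
\]
for the {\it sector} of angle $\delta$. The total curvature $c(\wt M)$ is finite exactly when
$\int_0^\infty|f''|\,dt<\infty$, and then $c(\wt M)=2\pi(1-\lim_{t\to\infty}f'(t))\le2\pi$.

Let $(M,p)$ be a complete, connected, non-compact Riemannian manifold of dimension $n\ge2$ with a
base point. All geodesics have unit speed. We say that $(M,p)$ is {\it not less curved than}
$\wt M$ if, for each minimal geodesic $\tau$ starting at $p$, every plane containing $\tau'(t)$
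has sectional curvature at least $G(t)$. Our starting point is the following theorem.

\begin{theorem}{\rm (\cite[Theorem 2.2]{KT}, \cite[Theorem 1.3]{TK})}\label{thmKT}
Let $(M,p)$ be not less curved than a model $\wt M$ of finite total curvature. Then $M$ has finite
topological type in each of the following cases:
\begin{enumerate}[{\rm (a)}]
\item some sector of $\wt M$ has no pair of cut points;
\item $c(\wt M)<2\pi$.
\end{enumerate}
\end{theorem}

Case (a) rests on a Toponogov comparison theorem, and case (b) is reduced to (a) by passing to the
model with curvature $G_-$. Choi \cite{Ch} later weakened the hypothesis of finite total curvature
in case (a). Kondo and Shinoda \cite{KS} applied (b) to manifolds of Euclidean volume growth, and
bounded their number of ends by $2(\lim_{t\to\infty}f_*'(t))^{n-1}$, where
\begin{equation}\label{eq:fstar}
f_*''+G_-f_*=0,\qquad f_*(0)=0,\qquad f_*'(0)=1.
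\end{equation}
If $\int_1^\infty f^{-2}dt=\infty$, then $M$ is isometric to the $n$-dimensional model by Shiohama
and Tanaka \cite[Theorem 1.2]{ST}. For non-positive curvature bounds the subject goes back to
Abresch \cite{A1}, \cite{A2}, who also showed by two-dimensional examples that his integral decay
condition cannot be relaxed. For a general model, the cut loci obstruct triangle comparison; see
Hebda and Ikeda \cite{HI2}.

We will show that finiteness is decided by the {\it complete} geodesics of the model, by which we
mean geodesics defined on all of $\R$, minimal or not.

\begin{theorem}\label{thmA}
For any model $\wt M$ and any integer $n\ge2$, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item Some sector of $\wt M$ contains no complete geodesic.
\item For every $n$-dimensional $(M,p)$ not less curved than $\wt M$, the set of critical points
of $d(p,\cdot)$ is bounded.
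\item Every such $M$ has finite topological type.
\item Every such $M$ has finitely many ends.
\end{enumerate}
\end{theorem}

The sufficiency of (i) has a quantitative form. With the convention $\sup\emptyset=0$, put
\[
\Theta(\wt M):=\sup\{\delta\in(0,\pi/2]\,|\,\wt V(2\delta)\text{ contains no complete geodesic}\}.
\]
Thus (i) means $\Theta(\wt M)>0$. The Euclidean plane has $\Theta=\pi/2$, and the hyperbolic plane
has $\Theta=0$.

\begin{theorem}\label{thmB}
Let $(M,p)$ be $n$-dimensional and not less curved than a model $\wt M$ with
$\Theta:=\Theta(\wt M)>0$.
\begin{enumerate}[{\rm (1)}]
\item A minimal geodesic from $p$ to a critical point $q\ne p$ of $d(p,\cdot)$ makes an angle at
least $\Theta$ with every ray from $p$.
\item Rays from $p$ to distinct ends make an angle at least $2\Theta$, and $M$ has at most
$2\left(\frac{\pi}{2\Theta}\right)^{n-1}$ ends.
\end{enumerate}
\end{theorem}

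As a first consequence, both (a) and (b) can be deleted from Theorem \ref{thmKT}.

\begin{corollary}\label{corC}
Let $(M,p)$ be $n$-dimensional and not less curved than a model with $\Lambda:=\sup f'<\infty$;
for instance, any model of finite total curvature. Then $M$ has finite topological type and at
most $2\Lambda^{n-1}$ ends.
\end{corollary}

Sturm comparison gives $f\le f_*$ for the function in (\ref{eq:fstar}), hence $f''\le f_*''$ and
$\Lambda\le\lim f_*'$. So the bound on the number of ends contains that of \cite{KS}.
Example \ref{ex} is a model of total curvature $2\pi$ to which Corollary \ref{corC} applies, while
Theorem \ref{thmKT} and \cite{ST} do not.

\begin{corollary}\label{corD}
If $\lim_{t\to\infty}f(t)=\infty$, then the conditions of Theorem \ref{thmA} are equivalent to
\[
\liminf_{t\to\infty}\,f(t)\int_t^\infty\frac{du}{f(u)^2}>0.
\]
\end{corollary}

\begin{remark}
By Corollary \ref{corD}, finiteness holds if, for some $\alpha\in(0,1]$, the ratio $f(t)/t^\alpha$
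stays between two positive constants for large $t$. Such a model need not admit a total curvature,
and $f'$ may be unbounded. On the other hand, finiteness fails in every dimension if
$f(t)=t\log\log t$ for large $t$.
\end{remark}

\section{Proof of Theorem \ref{thmB}}\label{sec2}

We do not compare triangles. Instead we compare a Busemann function of $M$ with a function of
$d(p,\cdot)$ built from the outgoing geodesics of the model. For $t>0$ set
\[
I(t):=\int_t^\infty\frac{du}{f(u)^2},\qquad m(t):=\inf_{[t,\infty)}f,
\]
and for $0\le\nu\le m(t)$ set
\[
T(t,\nu):=\int_t^\infty\frac{\nu\,du}{f\sqrt{f^2-\nu^2}},\qquad
E(t,\nu):=\int_t^\infty\Big(\frac{f}{\sqrt{f^2-\nu^2}}-1\Big)du.
\]
These integrals may be infinite. $T(t,\nu)$ is the classical turn angle of an outgoing geodesic
with Clairaut constant $\nu$ (see \cite[Chapter 7]{SST}, \cite{BCI}). Put $T(t):=T(t,f(t))$ if
$m(t)=f(t)$, and $T(t):=\infty$ otherwise. Then
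\begin{equation}\label{eq:TfI}
T(t)\ge f(t)I(t).
\end{equation}
A multiple zero of $f-f(t)$ makes the integral diverge, so
\begin{equation}\label{eq:Tfin}
T(t)<\infty\quad\Longrightarrow\quad f'(t)>0\ \text{ and }\ f>f(t)\text{ on }(t,\infty).
\end{equation}

\begin{lemma}\label{lem:theta}
$\Theta(\wt M)=\min\{\pi/2,\ \inf_{t>0}T(t)\}$.
\end{lemma}

\begin{proof}
A geodesic $(t(s),\theta(s))$ with Clairaut constant $\nu$ satisfies $|\theta'|=\nu/f^2$ and
$t'^2=1-\nu^2/f^2$. If $T(t_0)<\infty$, then by (\ref{eq:Tfin}) a geodesic tangent to the parallel
$t=t_0$ escapes monotonically to infinity in both directions, and $\theta$ sweeps an open interval
of length $2T(t_0)$. After a rotation it lies in $\wt V(2\delta)$, provided $T(t_0)\le\delta$.

Conversely, let a complete geodesic lie in $\wt V(2\delta)$, where $\delta\le\pi/2$. It misses
$\tilde p$, so $\nu>0$, and $\int_\R\nu f(t(s))^{-2}ds\le2\delta$. As $|t'|\le1$, this forces
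$t(s)\to\infty$ for $|s|\to\infty$. Let $t_0$ be the minimum of $t(s)$. Then $f(t_0)=\nu=m(t_0)$.
The function $t(s)$ is symmetric about each zero of $t'$ and is not periodic, so $t'$ has only one
zero. Hence $2T(t_0)=\int_\R|\theta'|\,ds\le2\delta$.
\end{proof}

\begin{lemma}\label{lem:phi}
Assume $I(1)<\infty$, $m(1)>0$ and $0<\delta<\Theta(\wt M)$. Then there are a continuous function
$\phi$ on $[0,\infty)$ with $\phi(0)=0$ and a continuous function $\kappa$ on $(0,\infty)$ with
$0\le\kappa\le m$ such that
\begin{enumerate}[{\rm (1)}]
\item $\phi'=\sqrt{1-\kappa^2/f^2}>0$ on $(0,\infty)$;
\item $t-\phi(t)=E(t,\kappa(t))$ whenever $\kappa(t)<m(t)$;
\item $\limsup_{t\downarrow0}\phi(t)/t\le\cos\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $m$ is positive and continuous. For $0\le\nu\le m(t)$ put
\[
S(t,\nu):=\int_t^\infty\Big(1-\sqrt{1-\nu^2/f^2}\Big)du\ \le\ \nu^2I(t).
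\]
Then $S$ is continuous, strictly convex in $\nu$, and $\partial S/\partial\nu=T(t,\nu)$ for
$\nu<m(t)$. Define
\[
\psi(t):=\max_{0\le\nu\le m(t)}\{\delta\nu-S(t,\nu)\},\qquad\phi(t):=t-\psi(t).
\]
The maximum is attained at a unique $\nu=\kappa(t)$, which therefore depends continuously on $t$.
Since $0\le\psi\le\delta f$, we have $\phi(t)\to0$ as $t\downarrow0$.

As $T(t,0)=0<\delta$, we have $\kappa(t)>0$. If $\kappa(t)<m(t)$, then $T(t,\kappa(t))=\delta$,
and (2) follows from the identity $\nu T(t,\nu)-S(t,\nu)=E(t,\nu)$. If $\kappa(t)=m(t)$, then
$T(t,m(t))\le\delta$ by monotone convergence. In this case $f(u)=m(t)$ is impossible for $u\ge t$,
for it would give $T(u)\le\delta$, contrary to Lemma \ref{lem:theta}. Thus in both cases
\[
f>\kappa(t)\quad\text{on }[t,\infty).
\]
By continuity, $\kappa(t)\le m(t_1)$ and $\kappa(t_1)\le m(t)$ for all $t_1$ near $t$. Testing
each of the two maxima with the maximizer of the other, we see that $\psi(t_1)-\psi(t)$ lies
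between the values of $\int_t^{t_1}(1-\sqrt{1-\nu^2/f^2})\,du$ at $\nu=\kappa(t)$ and at
$\nu=\kappa(t_1)$. This proves (1).

Fix $\lambda\in(0,1)$ and choose $a>0$ with $f(u)\ge\lambda u$ on $[0,a]$. For small $t$ the number
$\nu:=\lambda t\sin\delta$ is at most $m(t)$, and
\[
S(t,\nu)\le t\int_1^\infty\Big(1-\sqrt{1-z^{-2}\sin^2\delta}\Big)dz+\nu^2I(a)
=t(\delta\sin\delta+\cos\delta-1)+O(t^2).
\]
(The integral vanishes at $\delta=0$, and its derivative in $\delta$ is $\delta\cos\delta$.)
Hence $\phi(t)/t\le\cos\delta+(1-\lambda)\delta\sin\delta+O(t)$, which gives (3).
\end{proof}

For the rest of this section, $(M,p)$ is not less curved than $\wt M$, and $r:=d(p,\cdot)$. For
$q\ne p$, let $\Gamma_q\subset T_qM$ be the compact set of terminal velocities of the minimal
geodesics from $p$ to $q$. By the first variation formula, a smooth curve $\sigma$ starting at $q$
satisfies
\begin{equation}\label{eq:first}
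(r\circ\sigma)'_+(0)=\min_{w\in\Gamma_q}\langle w,\sigma'(0)\rangle,
\end{equation}
where the subscript denotes the right derivative. The point $q$ is {\it critical} (\cite{GS}) if
no vector has positive inner product with all of $\Gamma_q$.

The curvature bound enters only through the next lemma, a standard form of Hessian comparison
(compare \cite{HI1}).

\begin{lemma}\label{lem:hess}
Let $\sigma:[0,\infty)\lra M\setminus\{p\}$ be a geodesic, $\rho:=r\circ\sigma$ and
$P:=f(\rho)\rho'_+$. Then $P(s)-\int_0^sf'(\rho)$ is right-continuous and non-increasing.
Moreover, $\rho'_+=0$ at each local minimum point $s>0$ of $\rho$.
\end{lemma}

\begin{proof}
Fix $s_0$ and a minimal geodesic $\tau:[0,\ell]\lra M$ from $p$ to $\sigma(s_0)$. Write
$\sigma'(s_0)=a\tau'(\ell)+X(\ell)$, where $X$ is parallel along $\tau$ and normal to it. Let
$L(s)$ be the length of the curve
\[
u\longmapsto\exp_{\tau(u)}\Big((s-s_0)\Big(\frac{au}{\ell}\tau'(u)+\frac{f(u)}{f(\ell)}X(u)\Big)\Big),
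\qquad0\le u\le\ell.
\]
Then $L\ge\rho$, $L(s_0)=\ell$ and $L'(s_0)=a$. By the second variation formula,
\[
L''(s_0)\le\frac{1-a^2}{f(\ell)^2}\int_0^\ell(f'^2-Gf^2)\,du=(1-a^2)\frac{f'(\ell)}{f(\ell)}.
\]
With $F(t):=\int_0^tf$ we get $(F\circ L)''(s_0)\le f'(\ell)$. Let $Y''=f'(\rho)$. At every point,
$F\circ\rho-Y$ has a $C^2$ upper support function whose second derivative there is non-positive.
So $F\circ\rho-Y$ is concave. Its right derivative is $P-Y'$, which proves the first assertion.
Concavity also gives $\rho'_+\le\rho'_-$, which proves the second.
\end{proof}

\begin{lemma}\label{lem:clairaut}
In Lemma \ref{lem:hess}, assume that $\rho\ge t:=\rho(0)$ and $\lim_{s\to\infty}\rho(s)=\infty$.
Put $\nu_0:=f(t)\sqrt{1-\rho'_+(0)^2}$. Then $\nu_0\le m(t)$, and
\begin{equation}\label{eq:excess}
E(t,\nu)\le\int_0^\infty(1-\rho')\,ds\qquad\text{for }0\le\nu<\nu_0.
\end{equation}
\end{lemma}

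\begin{proof}
We claim that if $0\le\nu\le\nu_0$ and $f(\rho)\ge\nu$ on $[0,s_*]$, then
\begin{equation}\label{eq:barrier}
P\le Q:=\sqrt{f(\rho)^2-\nu^2}\quad\text{on }[0,s_*].
\end{equation}
This holds at $s=0$. Suppose $P(s_1)>Q(s_1)$. By Lemma \ref{lem:hess}, $P$ is lower semicontinuous
and right-continuous. So there is a largest $s_0<s_1$ with $P(s_0)\le Q(s_0)$, and equality holds
there. On $[s_0,s_1]$ the function $P$ is non-negative and of bounded variation, and
$dP\le f'(\rho)\,ds$ as measures. Hence
\begin{align*}
P(s_1)^2-P(s_0)^2&=\int_{(s_0,s_1]}\big(P(s)+P(s-0)\big)\,dP\\
&\le\int_{s_0}^{s_1}2f(\rho)f'(\rho)\rho'\,ds=Q(s_1)^2-Q(s_0)^2.
\end{align*}
This contradiction proves (\ref{eq:barrier}).

Suppose $m(t)<\nu_0$. By Sard's theorem, $f$ has a regular value $\nu\in(m(t),\nu_0)$. Let $t_*$
be the first point after $t$ where $f=\nu$. Then $f'(t_*)<0$. Put
$s_*:=\inf\{s\,|\,\rho(s)>t_*\}$. By (\ref{eq:barrier}), $P(s_*)\le0$. Therefore
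$P(s)\le\int_{s_*}^sf'(\rho)<0$ for $s$ slightly larger than $s_*$, which contradicts the
definition of $s_*$. Thus $\nu_0\le m(t)$.

Now (\ref{eq:barrier}) holds on $[0,\infty)$ for every $\nu<\nu_0$, and can be written as
\[
\Big(\frac{f(\rho)}{\sqrt{f(\rho)^2-\nu^2}}-1\Big)\rho'_+\le1-\rho'_+.
\]
Integration gives (\ref{eq:excess}).
\end{proof}

We first dispose of the models excluded in Lemma \ref{lem:phi}. The case $I(1)=\infty$ also
follows from \cite{ST}.

\begin{lemma}\label{lem:deg}
If $I(1)=\infty$ or $m(1)=0$, then $r$ has no critical point in $M\setminus\{p\}$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a ray from $q\ne p$. If $\sigma$ passes through $p$, then $\Gamma_q$ is a single
vector and $q$ is not critical. Otherwise, let $\rho=r\circ\sigma$ attain its minimum $t$ at
$s_0$, and apply Lemma \ref{lem:clairaut} to $\sigma|_{[s_0,\infty)}$. The triangle inequality
gives $\int_{s_0}^\infty(1-\rho')\,ds\le2t$, while $E(t,\nu)\ge\nu^2I(t)/2$. So either hypothesis
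forces $\nu_0=0$, that is, $\rho'_+(s_0)=1$. Then $s_0=0$ by Lemma \ref{lem:hess}, and $q$ is not
critical by (\ref{eq:first}).
\end{proof}

Let $\gamma$ be a ray from $p$, with Busemann function
$b(q):=\lim_{u\to\infty}\{u-d(q,\gamma(u))\}$. Recall that $b$ is $1$-Lipschitz, $b(p)=0$, and
each point $q$ is the origin of an {\it asymptotic ray} $\sigma$, which satisfies
$b(\sigma(s))=b(q)+s$. For $q=p$ one may take $\sigma=\gamma$. From
$b\ge b(q)+1-d(\cdot,\sigma(1))$ we get
\begin{equation}\label{eq:buse}
b(\exp_q\ve v)\ge b(q)+\ve\langle v,\sigma'(0)\rangle+o(\ve)\qquad(v\in T_qM).
\end{equation}

\begin{proposition}\label{prop:key}
Let $\delta$ and $\phi$ be as in Lemma \ref{lem:phi}, and set $U_\gamma:=\{b>\phi\circ r\}$.
\begin{enumerate}[{\rm (1)}]
\item If $\sigma$ is an asymptotic ray from $q\in U_\gamma$, then $r\circ\sigma\ge r(q)$ and
\begin{equation}\label{eq:key}
\langle w,\sigma'(0)\rangle\ge\phi'(r(q))>0\qquad\text{for all }w\in\Gamma_q.
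\end{equation}
\item If $\tau:[0,\ell]\lra M$ is a minimal geodesic from $p$ with
$\angle(\tau'(0),\gamma'(0))<\delta$, then $\tau((0,\ell])\subset U_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) As $\phi$ is $1$-Lipschitz, $b-\phi\circ r$ does not decrease along $\sigma$. So $\sigma$ stays
in $U_\gamma$, and in particular misses $p$. Let $\rho=r\circ\sigma$ attain its minimum $t$ at
$s_0$. Since $r-b\ge0$ on $M$, and $r-b$ has derivative $\rho'-1$ along $\sigma$,
\begin{equation}\label{eq:small}
\int_{s_0}^\infty(1-\rho')\,ds\le t-b(\sigma(s_0))<t-\phi(t).
\end{equation}
Apply Lemma \ref{lem:clairaut} to $\sigma|_{[s_0,\infty)}$. If $\kappa(t)<\nu_0$, then
$\kappa(t)<m(t)$, so $t-\phi(t)=E(t,\kappa(t))$, and (\ref{eq:small}) contradicts
(\ref{eq:excess}). Hence $\nu_0\le\kappa(t)$. As $\rho'_+(s_0)\ge0$, this means
$\rho'_+(s_0)\ge\phi'(t)>0$. By Lemma \ref{lem:hess} we have $s_0=0$, and (\ref{eq:first}) gives
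(\ref{eq:key}).

(2) The Lipschitz function $b(\tau(t))-\phi(t)$ is positive for small $t>0$, by (\ref{eq:buse}) at
$p$ and Lemma \ref{lem:phi}\,(3). Wherever it is positive and differentiable, its derivative is
non-negative, by (\ref{eq:buse}) and (\ref{eq:key}) with $v=w=\tau'(t)$. So it remains positive on
$(0,\ell]$.
\end{proof}

We will use the isotopy lemma (\cite{GS}, \cite{Gr}): if $R>0$ and $\{r\ge R\}$ contains no
critical point, then $\{r\ge R\}$ is homeomorphic to $\{r=R\}\times[R,\infty)$, and $M$ has finite
topological type.

\bigskip\noindent
{\bf The proof of Theorem \ref{thmB}:}
If $I(1)=\infty$ or $m(1)=0$, then there is no critical point other than $p$ by
Lemma \ref{lem:deg}, and $M$ has one end. So we may assume $I(1)<\infty$ and $m(1)>0$.
By (\ref{eq:key}), $U_\gamma$ contains no critical point. Since $\delta<\Theta$ is arbitrary,
assertion (1) follows from Proposition \ref{prop:key}\,(2).

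To prove (2), let $\gamma_1,\gamma_2$ be rays from $p$ making an angle less than $2\delta$, where
$\delta<\Theta$. Let $b_1,b_2$ be their Busemann functions and put
$\Phi:=\min\{b_1,b_2\}-\phi\circ r$. By Proposition \ref{prop:key}\,(2), $\Phi(q_0)>0$ for a point
$q_0$ near $p$ on the bisecting geodesic. We claim that the non-empty closed set
\[
Z:=\{q\in M\,|\,\Phi(q)\ge\Phi(q_0)e^{-r(q)}\}\subset U_{\gamma_1}\cap U_{\gamma_2}
\]
is unbounded. Otherwise $r|_Z$ attains its maximum at some $q$. Let $v$ be the point of the convex
hull of $\Gamma_q$ nearest to the origin; this is the gradient of the semiconcave function $r$
(see \cite{Pe}). Then $\min_{w\in\Gamma_q}\langle w,v\rangle=|v|^2\le1$. For a ray $\sigma_j$ from
$q$ asymptotic to $\gamma_j$, (\ref{eq:key}) gives
$\langle v,\sigma_j'(0)\rangle\ge\phi'(r(q))>0$. In particular $v\ne0$. By (\ref{eq:first}) and
(\ref{eq:buse}), as $\ve\downarrow0$,
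\begin{align*}
r(\exp_q\ve v)&=r(q)+\ve|v|^2+o(\ve),\\
\Phi(\exp_q\ve v)&\ge\Phi(q)+\ve\phi'(r(q))(1-|v|^2)+o(\ve)\ge\Phi(q)+o(\ve).
\end{align*}
So for small $\ve>0$ the point $\exp_q\ve v$ lies in $Z$ and is farther from $p$ than $q$. This
proves the claim.

Given $R>0$, take $q\in Z$ with $r(q)>R$. An asymptotic ray from $q$ for $\gamma_j$ stays in
$\{r>R\}$ and reaches a point $q_j$ with $b_j(q_j)>R$. For large $u$ we have
$u-d(q_j,\gamma_j(u))>R$, so a minimal geodesic from $q_j$ to $\gamma_j(u)$ also stays in
$\{r>R\}$. Thus the tails of $\gamma_1$ and $\gamma_2$ lie in the same component of $\{r>R\}$ for
every $R$, and the two rays define the same end.

Each end contains a ray from $p$. Choosing one for each end, we obtain disjoint open balls of
radius $\Theta$ in the unit sphere of $T_pM$. With $\lambda:=2\Theta/\pi\le1$,
\[
\int_0^\Theta\sin^{n-2}u\,du=\lambda\int_0^{\pi/2}\sin^{n-2}(\lambda u)\,du
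\ge\lambda^{n-1}\int_0^{\pi/2}\sin^{n-2}u\,du.
\]
Hence there are at most $2\lambda^{1-n}$ such balls.
\qedd

\section{Lemmas for the Construction}\label{sec3}

If $\Theta(\wt M)=0$, then one half of $\wt M$ contains infinitely many disjoint regions bounded by
complete geodesics. Removing them and doubling the rest gives a surface with infinitely many ends,
whose metric is in general not $C^\infty$. To obtain smooth examples in all dimensions, we bend
these geodesics slightly and let a factor $S^{n-2}$ collapse along them.

In this section we assume $I(1)<\infty$. Then $x:=I(t)$ is a decreasing diffeomorphism of
$(0,\infty)$ onto itself, and we use $x$ and $t$ interchangeably as coordinates. For any smooth
function $A$, the classical Liouville substitution gives
\begin{equation}\label{eq:liouville}
(fA)_{tt}+G\,fA=f^{-3}A_{xx}.
\end{equation}
Let $d\omega^2$ be the metric of the unit sphere $S^{n-2}$. For $n=2$ this sphere consists of two
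points, and the terms containing $d\omega^2$ are absent.

\begin{lemma}\label{lem:curv}
Let $A(x,s)$ and $B(x,s)$ be smooth, positive and concave in $x$. Then, for the metric
$dt^2+f(t)^2(A^2ds^2+B^2d\omega^2)$, every plane containing $\partial_t$ has curvature at least
$G(t)$.
\end{lemma}

\begin{proof}
Along a $t$-curve, the shape operator of the level sets of $t$ is diagonal in a parallel frame,
with entries $(fA)_t/(fA)$ and $(fB)_t/(fB)$. By the Riccati equation, the eigenvalues of
$R(\cdot,\partial_t)\partial_t$ are $-(fA)_{tt}/(fA)$ and $-(fB)_{tt}/(fB)$. They are at least $G$
by (\ref{eq:liouville}).
\end{proof}

For the rest of this section, fix $t_*$ with $T(t_*)<\infty$ and
$c:=f(t_*)<\liminf_{t\to\infty}f(t)$.

\begin{lemma}\label{lem:rho}
There is a smooth function $\rho:\R\lra[t_*,\infty)$ with $|\rho'|<1$ and
$\lim_{|s|\to\infty}\rho(s)=\infty$ such that
\[
\rho''<\frac{f'(\rho)}{f(\rho)}(1-\rho'^2),\qquad f(\rho)\sqrt{1-\rho'^2}\ge c,\qquad
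\int_\R\frac{\sqrt{1-\rho'^2}}{f(\rho)}\,ds\le4T(t_*).
\]
\end{lemma}

\begin{proof}
Put $h(t):=\sqrt{c^2+\ve\arctan(t-t_*)}$. By (\ref{eq:Tfin}) and $c<\liminf f$, for small $\ve>0$
we have
\[
h^2\le2c^2,\qquad f^2-h^2\ge\tfrac12(f^2-c^2)\qquad\text{on }[t_*,\infty).
\]
So $V:=1-h^2/f^2$ has a simple zero at $t_*$, and $0<V<1$ on $(t_*,\infty)$. The solution of
$\rho''=V'(\rho)/2$ with $\rho(0)=t_*$ and $\rho'(0)=0$ satisfies $\rho'^2=V(\rho)$. It is defined
on $\R$, is even, and increases to infinity on $[0,\infty)$. The first inequality follows from
$V'/2=(1-V)f'/f-hh'/f^2$ and $h'>0$. The second follows from $f(\rho)\sqrt{1-\rho'^2}=h(\rho)$.
The integral in the third equals
\[
2\int_{t_*}^\infty\frac{h\,dt}{f\sqrt{f^2-h^2}}\le4T(t_*).
\]
\end{proof}

Put $x_0(s):=I(\rho(s))$, and let $C$ be the graph $\{t=\rho(s)\}=\{x=x_0(s)\}$ in the
$(t,s)$-plane. Choose a smooth function $k(s)>0$ with $k(s)^2>G(\rho(s))$. Near the axis $\{y=0\}$
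of the $(s,y)$-plane, consider
\[
g_1:=\cos^2(k(s)y)\,ds^2+dy^2,\qquad W:=\frac{\sin(k(s)y)}{k(s)}.
\]
Regard $(y,\omega)$ as polar coordinates of $z\in\R^{n-1}$. Since $\cos^2(ky)$ and $(W^2-y^2)/y^4$
are smooth functions of $(s,y^2)$, the formula
\begin{equation}\label{eq:tube}
g_1+W^2d\omega^2
\end{equation}
defines a smooth metric near $\R\times\{0\}$ in $\R\times\R^{n-1}$.

\begin{lemma}\label{lem:collar}
There is a diffeomorphism $\Psi$ from a neighborhood of $C$ onto a neighborhood of the axis, taking
$C$ to the axis and the side $x>x_0$ to the side $y>0$, such that
\[
\Psi^*g_1=dt^2+f^2A^2ds^2,\qquad W\circ\Psi=fB
\]
for smooth functions $A>0$ and $B$ with the following properties. On $C$ we have $B=0$ and
$A=A_0(s):=\sqrt{1-\rho'^2}/f(\rho)$. For some smooth function $\eta(s)$ with $0<\eta\le x_0$,
\begin{equation}\label{eq:collar}
A_x>0,\quad A_{xx}\le0,\quad B_x\ge c/2,\quad B_{xx}\le0\qquad\text{for }x_0\le x\le x_0+\eta.
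\end{equation}
\end{lemma}

\begin{proof}
Let $t\mapsto\Psi(t,s)$ be the $g_1$-geodesic which passes through $(s,0)$ at time $t=\rho(s)$ with
velocity $\rho'\partial_s-\sqrt{1-\rho'^2}\,\partial_y$. These geodesics are transversal to the
axis, so $\Psi$ is a diffeomorphism near $C$, and it matches the sides as stated.

Differentiating $\Psi(\rho(s),s)=(s,0)$, we get $\Psi_s=\partial_s-\rho'\Psi_t$ on $C$. So
$\langle\Psi_s,\Psi_t\rangle$ vanishes on $C$, and by the Gauss lemma near $C$. Thus
$\Psi^*g_1=dt^2+J^2ds^2$, with $J=\sqrt{1-\rho'^2}$ on $C$. Put $A:=J/f$ and $B:=(W\circ\Psi)/f$.

The axis is a $g_1$-geodesic, so $s\mapsto(\rho(s),s)$ satisfies the geodesic equation
$\rho''=JJ_t$. By Lemma \ref{lem:rho}, $J_t/J<f'/f$ on $C$, that is, $A_x>0$. On $C$ we also have
$B=0$ and
\[
B_x=-f\,(W\circ\Psi)_t=f(\rho)\sqrt{1-\rho'^2}\ge c.
\]
The Gauss curvature of $g_1$ is $k^2$, and a direct computation gives
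$\mathrm{Hess}\,W=-k^2y\,g_1+O(y^2)$, locally uniformly in $s$. Evaluating $k$ and $y$ at
$\Psi(t,s)$, we obtain from (\ref{eq:liouville})
\[
f^{-3}A_{xx}=(G-k^2)J,\qquad f^{-3}B_{xx}=(G-k^2)y+O(y^2).
\]
Both are non-positive near $C$ on the side $y\ge0$. A partition of unity now provides $\eta$.
\end{proof}

To join this metric to a given one we use a regularized minimum. Fix a smooth concave function
$\beta$ on $\R$ with $\beta(u)=u$ for $u\le1/2$ and $\beta(u)=1$ for $u\ge2$. For $u>0$ put
$\mu(u,v):=u\beta(v/u)$. Then $\mu$ is smooth, concave, non-decreasing in each variable, and
positive for $v>0$. It equals $v$ if $v\le u/2$, and $u$ if $v\ge2u$. In particular, $\mu$ applied
to two concave functions is concave.

\begin{proposition}\label{prop:glue}
Let $\alpha\in\R$. Let $B_0(x,\theta)$ be smooth and concave in $x$, with $0<B_0\le cx/8$, for
$x>0$ and $\alpha\le\theta\le\alpha+8T(t_*)$. Then there are an increasing diffeomorphism
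$s\mapsto\theta(s)$ of $\R$ onto an interval $(\alpha,\alpha')$ with $\alpha'\le\alpha+8T(t_*)$,
and smooth positive functions $\wh A,\wh B$ on $\{x>x_0(s)\}$, concave in $x$, such that
\begin{enumerate}[{\rm (1)}]
\item $\wh A=A$ and $\wh B=B$ near $C$;
\item $\wh A=\theta'(s)$ and $\wh B=B_0(x,\theta(s))$ for $x\ge2x_0(s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a smooth function $\lambda(s)$ with $0<\lambda\le A_0$ and $2\lambda<A(x_0+\eta,s)-A_0$. Put
\[
\wh A:=\begin{cases}A_0+\mu(\lambda,A-A_0)&\text{if }x\le x_0+\eta,\\
A_0+\lambda&\text{if }x\ge x_0+\eta,\end{cases}
\qquad\theta(s):=\alpha+\int_{-\infty}^s(A_0+\lambda).
\]
The two expressions for $\wh A$ agree near $x=x_0+\eta$. By (\ref{eq:collar}), $\wh A$ has the
required properties. By Lemma \ref{lem:rho}, $\int_\R(A_0+\lambda)\le8T(t_*)$.

Let $\zeta:\R\lra[0,1]$ be smooth, equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$.
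Define $\overline B$ on $\{x\ge x_0(s)\}$ by
\[
\overline B_{xx}=\zeta\Big(\frac{x-x_0}{\eta}\Big)B_{xx},\qquad
\overline B=0\ \text{ and }\ \overline B_x=B_x\ \text{ on }C,
\]
where the right side of the differential equation is $0$ for $x\ge x_0+\eta$. Then $\overline B=B$
near $C$. By (\ref{eq:collar}), $\overline B$ is concave in $x$ and $\overline B_x\ge c/2$. Put
\[
\wh B:=\mu\big(B_0(x,\theta(s)),\overline B\big).
\]
This is smooth, positive for $x>x_0$, and concave in $x$. Near $C$ we have $\overline B\le B_0/2$,
so $\wh B=B$. For $x\ge2x_0$ we have $\overline B\ge c(x-x_0)/2\ge cx/4\ge2B_0$, so $\wh B=B_0$.
\end{proof}

\section{The Construction of a Manifold with Infinitely Many Ends}\label{sec4}

\noindent
{\bf The proof of Theorem \ref{thmA}:}
Assume (i). If there were a divergent sequence of critical points, then a subsequence of minimal
geodesics from $p$ to these points would converge to a ray, as in the proof of
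\cite[Theorem 2.2]{KT}. This contradicts Theorem \ref{thmB}\,(1), so (ii) holds. The isotopy lemma
shows that (ii) implies (iii). Since a compact manifold has finitely many boundary components,
(iii) implies (iv). It remains to assume $\Theta(\wt M)=0$ and to construct an $n$-manifold which
violates (iv).

\medskip
{\it The background metric.} By Lemma \ref{lem:theta} there are $t_i>0$ with $T(t_i)$ finite and
tending to $0$. By (\ref{eq:TfI}), $I$ is finite. The function $fI$ is positive and continuous, and
tends to $1$ as $t\downarrow0$, so $t_i\to\infty$. Passing to a subsequence, we assume
\[
t_1<t_2<\cdots,\qquad\sum_iT(t_i)<\frac19.
\]
By (\ref{eq:Tfin}), the numbers $c_i:=f(t_i)$ satisfy $c_i<c_{i+1}\le\liminf_{t\to\infty}f(t)$.

Use polar coordinates $(t,\theta,\omega)$ on $\R^n$, where $\theta\in[0,\pi]$ is the angle with a
fixed axis and $\omega\in S^{n-2}$. Let $\chi:(0,\pi)\lra[0,1]$ be smooth, compactly supported and
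equal to $1$ on $[1,2]$. Put
\begin{align*}
B_0(x,\theta)&:=\{1-\chi(\theta)+\chi(\theta)\beta(c_1x/8)\}\sin\theta,\\
g_0&:=dt^2+f(t)^2(d\theta^2+B_0^2\,d\omega^2).
\end{align*}
Near the origin and near the axis we have $B_0=\sin\theta$, so there $g_0$ is the metric of the
$n$-dimensional model. Hence $g_0$ is a smooth metric on $\R^n$. The function $B_0$ is concave in
$x$, and $0<B_0\le c_1x/8\le c_ix/8$ for $\theta\in[1,2]$.

\medskip
{\it The manifold.} For each $i$, apply Section \ref{sec3} with
\[
t_*=t_i,\qquad\alpha=\alpha_i:=1+9\sum_{j<i}T(t_j),
\]
and attach the index $i$ to the resulting objects. The intervals $\Omega_i:=(\alpha_i,\alpha_i')$
have disjoint closures in $[1,2]$. On $\{\theta\in\Omega_i\}$ we use $s$ as a coordinate in place
of $\theta$. Set
\[
H_i:=\{\theta\in\Omega_i,\ t>\rho_i(s)\},\qquad
H_i^*:=\{\theta\in\Omega_i,\ I(t)\le2I(\rho_i(s))\}.
\]
Since $\rho_i(s)\to\infty$ as $|s|\to\infty$, each $H_i^*$ is closed in $\R^n$, and
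$\partial H_i=C_i\times S^{n-2}$. Since $\rho_i\ge t_i\to\infty$, the disjoint family $\{H_i^*\}$
is locally finite.

Let $M$ be obtained from the closed set $\R^n\setminus\bigcup_iH_i$ by collapsing each sphere
$\{q\}\times S^{n-2}$, $q\in C_i$, to a point. Let $L_i\subset M$ be the image of $\partial H_i$,
and let $p$ be the origin. The map $\Psi_i\times\mathrm{id}$ identifies a neighborhood of $L_i$
with a neighborhood of $\R\times\{0\}$ in $\R\times\R^{n-1}$. With these charts, $M$ is a connected
smooth $n$-manifold without boundary. Define
\[
g:=dt^2+f(t)^2\big(\wh A_i^{\,2}ds^2+\wh B_i^{\,2}d\omega^2\big)
\quad\text{on }\{\theta\in\Omega_i,\ 0<t<\rho_i(s)\},
\]
and $g:=g_0$ outside $\bigcup_iH_i^*$. By Proposition \ref{prop:glue}\,(2), the definitions agree
on the overlaps of these open sets. By Proposition \ref{prop:glue}\,(1), $g$ coincides with
(\ref{eq:tube}) near $L_i$. So $g$ extends to a smooth metric on $M$.

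\medskip
{\it Completeness and radial curvature.} The function $t$ is continuous and proper on $M$. It is
$1$-Lipschitz for $g$. This is clear away from the $L_i$. Near $L_i$, it is the composition of the
length non-increasing map $(s,z)\mapsto(s,|z|)$ with a function of unit $g_1$-gradient. Every point
$q$ is joined to $p$ by a $t$-curve of length $t(q)$. Hence $d(p,\cdot)=t$, and $M$ is complete.

The geodesics from $p$ are the $t$-curves, up to the time when they reach some $L_i$. Each point of
$L_i$ is the endpoint of at least two minimal $t$-curves, so no geodesic from $p$ is minimal beyond
such a point. By Lemma \ref{lem:curv}, and by continuity on the axis and on the $L_i$, the manifold
$(M,p)$ is not less curved than $\wt M$.

\medskip
{\it The ends.} The function $\theta$ is continuous on $M\setminus\{p\}$. Choose
$\vartheta_i\in\Omega_i$. The set $K_i:=\{p\}\cup\{\theta=\vartheta_i\}$ is closed and bounded in
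$M$, hence compact. The $t$-curves with $\theta=\alpha_i$ are defined for all $t>0$, and
\[
\alpha_1<\vartheta_1<\alpha_2<\vartheta_2<\cdots.
\]
So $M\setminus(K_1\cup\dots\cup K_N)$ has at least $N+1$ unbounded components for every $N$.
Therefore $M$ has infinitely many ends.
\qedd

\section{Proofs of the Corollaries and an Example}

\noindent
{\bf The proof of Corollary \ref{corC}:}
Let $T(t)<\infty$ and $\nu:=f(t)$. Then $I(t)<\infty$ by (\ref{eq:TfI}), so $f$ is unbounded. For
$R>t$,
\[
\Lambda\,T(t)\ge\int_t^R\frac{\nu f'\,du}{f\sqrt{f^2-\nu^2}}=\arccos\frac{\nu}{f(R)}.
\]
Hence $T(t)\ge\pi/(2\Lambda)$. As $\Lambda\ge f'(0)=1$, Lemma \ref{lem:theta} gives
$\Theta(\wt M)\ge\pi/(2\Lambda)$, and Theorems \ref{thmA} and \ref{thmB} apply. If the total
curvature is finite, then $\Lambda\le1+\int_0^\infty|f''|\,dt<\infty$.
\qedd

\noindent
{\bf The proof of Corollary \ref{corD}:}
If $I\equiv\infty$, then $T\equiv\infty$ and both conditions hold. Otherwise $fI$ is positive and
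continuous, with limit $1$ at $0$, so the stated condition means $\inf fI>0$. By
Lemma \ref{lem:theta} and (\ref{eq:TfI}), it suffices to prove
\begin{equation}\label{eq:average}
\inf T\le4f(R)I(R)\qquad\text{for all }R>0.
\end{equation}
Put $a:=f(R)$. For $\nu\in(a,2a)$, the largest solution $t_\nu$ of $f(t)=\nu$ exceeds $R$, and
\[
\inf T\le T(t_\nu)\le\int_{\{u>R,\ f(u)>\nu\}}\frac{\nu\,du}{f\sqrt{f^2-\nu^2}}.
\]
Integrating over $\nu\in(a,2a)$ and changing the order of integration, we get
\[
a\inf T\le\int_R^\infty\Big(1-\sqrt{1-\min\{f,2a\}^2/f^2}\Big)du\le4a^2I(R).
\]
This is (\ref{eq:average}).
\qedd

\begin{example}\label{ex}
Let $\xi$ be a smooth function supported in $[0,1]$ with $\xi(1/2)=\xi'(1/2)=1$. Take a model such
that, for large $t$,
\[
f'(t)=t^{-1/3}\Big(1-\sum_{j\ge1}\xi(t-2^j)\Big).
\]
Then $f(t)\sim\frac32t^{2/3}$, $\int_0^\infty|f''|\,dt<\infty$ and $f'\to0$. So $c(\wt M)=2\pi$ and
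$I(1)<\infty$. Corollary \ref{corC} applies, while Theorem \ref{thmKT}\,(b) and
\cite[Theorem 1.2]{ST} do not.

For large $j$, the parallel $t=a_j:=2^j+1/2$ is a geodesic, and $f''(a_j)=-a_j^{-1/3}$. Consecutive
conjugate points on it differ in $\theta$ by $\pi/\sqrt{-f(a_j)f''(a_j)}$, which tends to $0$. So
every sector has a pair of cut points, and Theorem \ref{thmKT}\,(a) does not apply.

Finally, on $[a_j,a_j+1/2]$ the function $f'$ gains an amount of order $2^{-j/3}$, while $t/f$ is
of order $2^{j/3}$. Hence $\int_0^\infty tG_-\,dt=-\infty$. This integral is finite for every model
of finite total curvature less than $2\pi$ (see the proof of \cite[Lemma 2.2]{TK}). So $\wt M$
cannot be replaced by a less curved model to which Theorem \ref{thmKT}\,(b) applies.
\end{example}

\end{document}
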